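\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}

\title[The least proportion of quadratic residues]{The least proportion of quadratic residues \\ to a composite modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ have $k$ odd prime factors. We prove that once $x\ge Ck^24^k$, a proportion $\gg 2^{-k}k^{-A}$ of the integers up to $x$ are square-free reduced quadratic residues modulo $n$, however large $n$ may be. We also show that a power of $k$ must be lost: for every such $x$ there are moduli for which the proportion is $\ll 2^{-k}k^{-2/7}$. The same bounds hold for the least density $\delta_k$ of integers at which $k$ completely multiplicative functions with values $\pm1$ all equal $1$. This answers a question of Soundararajan and Vargas, and shows that $2^k\delta_k$ tends to zero at a polynomial rate.
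\end{abstract}

\maketitle

\section{Introduction}

\noindent For a positive integer $n$, let $R(x;n)$ be the number of square-free integers $r$ with $1<r\le x$ that are coprime to $n$ and congruent to a square $\bmod\ n$. We ask how small $R(x;n)$ can be when the size of $n$ is unrestricted. If $n$ has $k$ distinct odd prime factors, then a proportion $\asymp 2^{-k}$ of the reduced classes are squares, so the natural comparison is with $x/2^k$.

Soundararajan and Vargas \cite{SV} recently studied where the first such $r$ occurs. They showed that it is always $O(k^24^k)$, and that it can be as large as $4^{k-O(k/\log k)}$. Thus $R(x;n)$ may vanish until $x$ is nearly $4^k$. Our main result is that, beyond their upper bound, the residues always occur with nearly the expected frequency.

\begin{theorem}\label{thm1}
There are positive absolute constants $A$, $c$ and $C$ with the following property. If $n$ has $k\ge1$ distinct odd prime factors and $x\ge Ck^24^k$, then
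\[
R(x;n)\ge \frac{c\,x}{2^k k^{A}}.
\]
\end{theorem}

One might expect the factor $k^A$ to be unnecessary. Indeed, if the integers $r$ coprime to $n$ are weighted by $r^{-\sigma}$ with $\sigma>1$, then the quadratic residues always receive at least their fair share of the weight, because $L(\sigma,\chi)>0$ for every real character $\chi$. Nevertheless some power of $k$ is needed, throughout the range of $x$.

\begin{theorem}\label{thm2}
For every $k\ge1$ and $x\ge4^k$ there are infinitely many $n$, each a product of $k$ distinct primes larger than $x$, such that
\[
R(x;n)\ll \frac{x}{2^k k^{2/7}},
\]
with an absolute implied constant.
\end{theorem}

The Legendre symbols of the primes up to $x$ can be prescribed at will by taking the modulus large. So information on zeros of $L$-functions is of no help here, and the problem is really one about multiplicative functions. Put
\[
\delta_k=\liminf_{x\to\infty}\ \min_{f_1,\dots,f_k}\ \frac1x\,\big|\{r\le x:\ f_1(r)=\dots=f_k(r)=1\}\big|,
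\]
where the minimum is over completely multiplicative $f_j:\mathbb N\to\{-1,1\}$. Heath-Brown conjectured that $\delta_1>0$. This was proved by Hall \cite{Hall}, and Granville and Soundararajan \cite{GS} found that $\delta_1=0.1715\ldots$. Soundararajan and Vargas \cite[\S5]{SV} report the numerical bound $\delta_2\le0.068921\ldots$, state that $\delta_k>0$ for all $k$, and ask for good lower bounds. We know of no published quantitative bound. In the analogous problem for one function with values in the $m$-th roots of unity, the lower bound obtained in \cite{GSdecay} is $\exp(-\exp(O(m^4\log m)))$. We determine $\delta_k$ up to a power of $k$.

\begin{theorem}\label{thm3}
There is an absolute constant $A$ such that, for all $k\ge1$,
\[
2^{-k}k^{-A}\ll\delta_k\ll 2^{-k}k^{-2/7}.
\]
\end{theorem}

As in \cite{SV}, there is a consequence for binary quadratic forms.

\begin{cor}\label{cor4}
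Let $k\ge 1$ and $\Delta\ge Ck^24^k$. Every positive integer $n$ with $k$ distinct odd prime factors is represented by a binary quadratic form of discriminant $D$ for $\gg\Delta2^{-k}k^{-A}$ fundamental discriminants $1<D\le\Delta$. For infinitely many such $n$ the number of these discriminants is $\ll\Delta2^{-k}k^{-2/7}$.
\end{cor}

To prove Theorem \ref{thm1} we count products $ab$ in which $a$ and $b$ are near $\sqrt x$ and have the same Legendre symbols. Taking $a$ and $b$ prime loses a factor $(\log x)^2$. To lose nothing in terms of $x$, we let $a$ be somewhat above $\sqrt x$ and $b$ correspondingly below. The difficulty is that the $k$ symbols may reveal, with great precision, on which side of $\sqrt x$ a number lies. We show that multiplying by random small primes erases this information, at a cost governed by how unevenly the symbols are distributed (Lemma \ref{smooth}). On the other hand, an uneven distribution produces extra coincidences between $a$ and $b$. Either these pay for the cost, or one further large prime reduces the logarithm of the unevenness by a constant factor (Lemma \ref{submod}). The process ends after $O(\log k)$ steps.

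Lemma \ref{smooth} takes the place of the Lipschitz estimates for mean values in \cite{GS,GSdecay}, which treat one function at a time. Its selection of a good scale is in the spirit of Tao's entropy decrement argument \cite{Tao}. Lemma \ref{submod} is a pointwise analogue of an entropy inequality of Kaimanovich and Vershik \cite{KV}. Theorem \ref{thm2} builds on the idea of Soundararajan and Vargas of transferring BCH codes \cite{BRC,Hoc} to the primes.

\section{Proof of Theorem \ref{thm1}}

\noindent The theorem will follow from a statement about multiplicative functions.

\begin{prop}\label{lower}
There are absolute constants $A$, $C$ and $k_0$ for which the following holds. Let $k\ge k_0$, let $f_1,\dots,f_k:\mathbb N\to\{-1,1\}$ be completely multiplicative, and let $\mathcal S$ be a set of at most $k$ primes. If $x\ge Ck^24^k$, then at least $x2^{-k}k^{-A}$ square-free integers $1<r\le x$ have no prime factor in $\mathcal S$ and satisfy $f_1(r)=\dots=f_k(r)=1$.
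\end{prop}

To deduce Theorem \ref{thm1}, let $\mathcal S$ consist of the primes dividing $2n$. Take the Legendre symbols modulo the odd primes dividing $n$, together with $(\frac{-4}{\cdot})$ and $(\frac{8}{\cdot})$, and redefine each to be $1$ at the primes in $\mathcal S$. Add copies of the constant function $1$ if necessary, and apply the proposition with $\max(k+2,k_0)$ in place of $k$. Each $r$ produced is $1\bmod 8$ and is a non-zero square modulo every odd prime dividing $n$, so it is counted by $R(x;n)$.

For the rest of this section $k$ is large, implied constants are absolute, and $o(1)$ denotes a quantity tending to zero as $k\to\infty$, uniformly in all other parameters. Put $L=\log x$ and $G=\mathbb F_2^k$, and define the completely additive function $\phi:\mathbb N\to G$ by $f_j(r)=(-1)^{\phi(r)_j}$. Let $\mathcal P$ be the set of primes $p>e^k$ outside $\mathcal S$. Let $N$ be the number of $r\le x$ composed of primes in $\mathcal P$ with $\phi(r)=0$. The prime number theorem gives
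\begin{equation}\label{pnt}
\sum_{\substack{p\in\mathcal P\\ a<\log p\le b}}\frac1p=\log\frac ba+O\Big(\frac1{a^2}\Big)\qquad(k\le a<b),
\end{equation}
since the primes of $\mathcal S$ in this range contribute at most $ke^{-a}$.

We work on the group $\Gamma=G\times\mathbb R$, with the measure $dz=dg\,du$, where $dg$ is the uniform \emph{probability} measure on $G$. We call $u$ the \emph{size} of $z=(g,u)$. Absolutely continuous measures are identified with their densities, $\|\cdot\|$ is the total variation (or $L^1$) norm, and $T_s$ is translation by $(0,s)$. The convolution of a bounded Borel function with a finite measure is defined at every point by $(F*\mu)(z)=\int F(z-y)\,\mu(dy)$.

Let $\kappa$ be the uniform probability measure on $\{0\}\times[0,1]$, and write $[z]$ for the unit mass at $z$. For a bounded set $I\subset(0,\infty)$ define
\[
\lambda_I=\sum_{\substack{p\in\mathcal P\\ \log p\in I}}\frac{[(\phi(p),\log p)]}{2p},\qquad
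\Pi_I=\sum_{j\ge0}\frac{\lambda_I^{*j}}{j!},\qquad Q_I=\frac{\Pi_I}{\|\Pi_I\|}.
\]
For disjoint $I$ and $I'$ we have $\Pi_I*\Pi_{I'}=\Pi_{I\cup I'}$, and likewise for $Q$. Also $\Pi_I$ increases with $I$. For every $\tau>0$ the mean size under $Q_I$ is $\ll\tau$ whenever $I\subset(0,\tau]$, and \eqref{pnt} gives
\begin{equation}\label{mass}
Q_{(0,\tau]}\ll (k/\tau)^{1/2}\,\Pi_{(0,\tau]}.
\end{equation}

Our first lemma relates these measures to $N$.

\begin{lemma}\label{count}
If $\ell\ge1$ and $0\le E\le K\,\Pi_I*\kappa^{*\ell}$, then
\[
\int_{\mathbb R}\int_G E(g,\tfrac L2+s)\,E(g,\tfrac L2-s)\,dg\,ds\le K^2e^{2\ell}\,\frac{2^kN}{x}.
\]
\end{lemma}

\begin{proof}
Since $-g=g$, the left side is $(E*E)(0,L)$, which is at most $K^2(\Pi_I*\Pi_I*\kappa^{*2\ell})(0,L)$. The measure $\Pi_I*\Pi_I$ is at most $\sum_r[(\phi(r),\log r)]/r$, summed over the integers $r$ composed of primes in $\mathcal P$. The density of $\kappa^{*2\ell}$ is at most $2^k$ and is supported on $\{0\}\times[0,2\ell]$. So only those $r$ with $\phi(r)=0$ and $xe^{-2\ell}\le r\le x$ contribute, and the lemma follows.
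\end{proof}

The next lemma is the key step. It shows that small primes smooth a density in the size variable, whatever the values of $\phi$ on them may be.

\begin{lemma}\label{smooth}
Let $J\ge2$ be an integer, and let $\tau\ge k$ and $v\ge2^J\tau$. Let $F\le e^{30J}/v$ be a probability density on $\Gamma$ under which the size is confined to an interval of length $v$. Then $\widetilde F=F*\kappa*Q_{(\tau,2^J\tau]}$ satisfies
\[
\|T_s\widetilde F-\widetilde F\|\ll(\log J)^{-1/2}\qquad\text{for all }|s|\le\tau.
\]
\end{lemma}

\begin{proof}
For $1\le j\le J$ put $I_j=(2^{j-1}\tau,2^j\tau]$ and $\mu_j=\lambda_{I_j}/\|\lambda_{I_j}\|$. Let $S_j$ be the probability measure defined like $Q_{I_j}$, but with $\frac12\lambda_{I_j}$ in place of $\lambda_{I_j}$. Then $S_j*S_j=Q_{I_j}$, and $S_j\gg\mu_j$ because $\|\lambda_{I_j}\|\asymp1$.

Fix $s$, and set
\[
W_0=\tfrac12F*(\kappa+T_s\kappa),\qquad V_0=\tfrac12F*(\kappa-T_s\kappa).
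\]
Take independent random variables $Z_0,Y_1,\dots,Y_{2J}$, where $Z_0$ has density $W_0$ and both $Y_{2j-1}$ and $Y_{2j}$ have law $S_j$. Put $Z_i=Z_{i-1}+Y_i$. Let $W_i$ and $V_i$ be the convolutions of $W_{i-1}$ and $V_{i-1}$ with the law of $Y_i$. Thus $W_i$ is the density of $Z_i$, and $2V_{2J}=\widetilde F-T_s\widetilde F$. Let $\rho_i=V_i/W_i\in[-1,1]$, with $\rho_i=0$ where $W_i=0$. Define
\[
\alpha_i=\Ex\big(\rho_i(Z_i)-\rho_{i-1}(Z_{i-1})\big)^2,\qquad
\beta_i=\Ex\log^+\frac{W_{i-1}(Z_{i-1})}{W_i(Z_i)}.
\]

The variable $\rho_i(Z_i)$ is the conditional expectation of $\rho_{i-1}(Z_{i-1})$ given $Z_i$. Hence $\alpha_i=\Ex\rho_{i-1}(Z_{i-1})^2-\Ex\rho_i(Z_i)^2$, and so $\sum_i\alpha_i\le1$.

Next, the expectation of $W_i(Z_i)/W_{i-1}(Z_{i-1})$ is at most $\int W_i=1$. Since $\log^+a\le\log a+1/a$, this gives
\[
\beta_i\le1+\int W_{i-1}\log W_{i-1}-\int W_i\log W_i.
\]
Each of these integrals is at most $30J-\log v$. For a lower bound, let $u_0$ lie in the interval of sizes carrying $F$. The mean of $|u-u_0|$ under $W_i$ is $O(v)$. Comparing $W_i$ with the probability density $e^{-|u-u_0|/v}/(2v)$ by Jensen's inequality, we find that $\int W_i\log W_i\ge-\log v-O(1)$. Therefore $\sum_i\beta_i\ll J$.

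It follows that some $j$ with $J/2<j\le J$ satisfies
\begin{equation}\label{good}
\alpha_{2j-1}+\alpha_{2j}\ll1/J,\qquad\beta_{2j-1}\ll1.
\end{equation}
Write $W,V,\rho$ for the functions with index $2j-2$, and use one and two dashes for the indices $2j-1$ and $2j$. Let $Z$ and $Y$ be independent, with laws $W$ and $\mu_j$. We compare $\rho(Z)$, $\rho'(Z+Y)$ and $\rho''(Z+2Y)$, adding the \emph{same} $Y$ twice. Since $\mu_j\ll S_j$, \eqref{good} shows that
\[
\Ex\big(\rho(Z)-\rho'(Z+Y)\big)^2\ll1/J,
\]
and that the event $W(Z)\le\sqrt J\,W'(Z+Y)$ fails with probability $O(1/\log J)$. The contribution of this event to $\Ex(\rho'(Z+Y)-\rho''(Z+2Y))^2$ is at most
\[
\sqrt J\iint W'(z+y)\big(\rho'(z+y)-\rho''(z+2y)\big)^2\,dz\,\mu_j(dy)\ll\sqrt J\,\alpha_{2j}\ll J^{-1/2},
\]
as we see on replacing $z$ by $z-y$. Altogether $\Ex|\rho(Z)-\rho''(Z+2Y)|\ll1/\log J$. If $\nu$ denotes the law of $2Y$, we conclude that
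\begin{equation}\label{rho}
\Ex\rho(Z)^2=\int(V*\nu)\,\rho''+O\Big(\frac1{\log J}\Big)
\le\|\kappa*\nu-T_s(\kappa*\nu)\|+O\Big(\frac1{\log J}\Big).
\end{equation}

Since $G$ has exponent $2$, the measure $\nu$ is supported on $\{0\}\times\mathbb R$. Put $t=2^j\tau$. By \eqref{pnt}, the size under $\kappa*\nu$ has density $1/(u\log2)+O(t^{-2})$ for $t+1<u\le2t$. This density is $O(1/t)$ on the rest of $[t,2t+1]$ and vanishes elsewhere. So the norm on the right of \eqref{rho} is $\ll(|s|+1)/t\ll2^{-J/2}$. Hence
\[
\|V_{2J}\|\le\|V\|=\Ex|\rho(Z)|\ll(\log J)^{-1/2},
\]
as required.
\end{proof}

\begin{lemma}\label{submod}
Let $0\le F\le M$ on $\Gamma$, let $\mu$ be a probability measure, and put $H=F*\mu$ and $E=H*\mu$. Given $b>0$, let $H^\flat$ equal $H$ where $H\le b$, and $0$ elsewhere. Then
\[
E(z)\le4(H^\flat*\mu)(z)\qquad\text{whenever }E(z)\le b^2/(2M).
\]
\end{lemma}

\begin{proof}
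Let $U=\{y:H(z-y)>b\}$, so that $\mu(U)\le E(z)/b$. In
\[
E(z)=\iint F(z-y-y')\,\mu(dy)\,\mu(dy'),
\]
the pairs in $U\times U$ contribute at most $ME(z)^2/b^2\le E(z)/2$. The pairs with $y\notin U$ contribute $(H^\flat*\mu)(z)$, and so do those with $y'\notin U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Suppose first that $L\le k^6$. If $C$ is large, then the number $P$ of primes up to $\sqrt x$ outside $\mathcal S$ satisfies $P\ge2^{k+1}$ and $P\gg\sqrt x/L$. By Cauchy--Schwarz, at least $\frac12(P^2/2^k-P)\gg x2^{-k}k^{-12}$ unordered pairs of distinct such primes have the same value of $\phi$. Their products are the integers we seek.

From now on let $L>k^6$. It is enough to prove that
\begin{equation}\label{goal}
N\ge x2^{-k}k^{-O(1)},
\end{equation}
because only $O(xe^{-k})$ of the integers counted by $N$ equal $1$ or fail to be square-free. Put
\[
M_i=\exp\big((\tfrac34)^ik\big),\qquad\tau_i=LM_i^{-1/10},
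\]
and let $m$ be the least index with $M_m\le k^{100}$. Then $m\le3.5\log k$ and $M_{m+1}>k^{56}$. In particular $\tau_{m+1}\le Lk^{-5}$.

Let $B$ be a large absolute constant. For $0\le i\le m$, we say that \emph{stage $i$ is reached} if there are a number $v\in[3^{-i}L/4,\,L/4]$ and a probability density $F$ on $\Gamma$ such that
\begin{enumerate}
\item[(a)] $F(g,u)=0$ unless $v\le L/2-u\le1.01v$;
\item[(b)] $F\le M_i/v$;
\item[(c)] $F\le B^{i+1}\,Q_{(0,\tau_i]}*\Pi_{(0.6v,L]}*\kappa^{*(2i+1)}$.
\end{enumerate}
Note that then $v\ge Lk^{-4}\ge k^2$ and $\tau_{i+1}\le v/k$.

Stage $0$ is reached with $v=L/4$. To see this, let $I=(0.248L,0.249L]$ and consider the probability density $Q_{(0,\tau_0]}*\lambda_I*\kappa/\|\lambda_I\|$. It is $O(2^k/L)$ by \eqref{pnt}, and all but $o(1)$ of its mass lies in the range allowed by (a). Restrict it to this range and normalize.

Now suppose that stage $i$ is reached. We shall show that either \eqref{goal} holds, or $i<m$ and stage $i+1$ is reached. This will complete the proof. With $I=(0.4v,0.6v]$, define
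\[
\widetilde F=F*\kappa*Q_{(\tau_i,\tau_{i+1}]},\qquad\mu=\frac{\lambda_I*\kappa}{\|\lambda_I\|},\qquad H=\widetilde F*\mu,\qquad E=H*\mu.
\]
Since $\|\lambda_I\|\asymp1$, and both $\lambda_I$ and $\frac12\lambda_I*\lambda_I$ are at most $\Pi_I$, condition (c) gives
\begin{align}
H&\ll B^{i+1}\,Q_{(0,\tau_{i+1}]}*\Pi_{(0.4v,L]}*\kappa^{*(2i+3)},\label{domH}\\
E&\ll B^{i+1}\,Q_{(0,\tau_{i+1}]}*\Pi_{(0.4v,L]}*\kappa^{*(2i+4)}.\label{domE}
\end{align}

By \eqref{pnt}, the density of the size under $\mu$ is $O(1/v)$ everywhere, and is $\gg1/v$ on $[0.41v,0.59v]$. The upper bound shows that, for any bounded integrable $\Phi$ and \emph{every} $u$,
\begin{equation}\label{fibre}
\int_G|(\Phi*\mu)(g,u)|\,dg\le C_1\|\Phi\|/v.
\end{equation}
By (a) and Markov's inequality, all but $o(1)$ of the mass of $\widetilde F$ has $L/2-u\in[0.99v,1.01v]$. On that interval the size under $\mu*\mu$ has density $\gg1/v$, and so
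\begin{equation}\label{middle}
\int_GE(g,\tfrac L2)\,dg\ge c_1/v.
\end{equation}
The positive constants $c_1$ and $C_1$, and those implied in \eqref{domH} and \eqref{domE}, do not depend on $B$.

Put $\eta=\tau_i/k^2$. We claim that $\|T_s\widetilde F-\widetilde F\|=o(1)$ for $|s|\le\eta$. If $\tau_i<k$ this follows from $\|T_s\kappa-\kappa\|\le2|s|$. If $\tau_i\ge k$, take
\[
J=\Big\lfloor\frac{\log(\tau_{i+1}/\tau_i)}{\log2}\Big\rfloor=\Big\lfloor\frac{\log M_i}{40\log2}\Big\rfloor .
\]
Then $J\gg\log k$ and $M_i\le e^{30J}$. The claim follows from Lemma \ref{smooth} with $\tau=\tau_i$, since a further convolution with a probability measure cannot increase the norm. By \eqref{fibre} we deduce that
\begin{equation}\label{stable}
\int_G\big|E(g,\tfrac L2+s)-E(g,\tfrac L2)\big|\,dg=o(1/v)\qquad(|s|\le\eta).
\end{equation}

Suppose that some $\theta>0$ satisfies
\begin{equation}\label{low}
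\int_{\{g:\ E(g,L/2)\le\theta/v\}}E(g,\tfrac L2)\,dg\le\frac{c_1}{2v}.
\end{equation}
Fix $|s|\le\eta$. By \eqref{stable}, those $g$ for which one of $E(g,\frac L2\pm s)$ is below $\frac12E(g,\frac L2)$ contribute $o(1/v)$ to \eqref{middle}. Discarding these $g$ and those in \eqref{low}, we obtain
\[
\int_GE(g,\tfrac L2+s)\,E(g,\tfrac L2-s)\,dg\gg\theta/v^2\ge\theta/L^2.
\]
Integrate this over $|s|\le\eta$, and apply Lemma \ref{count}, using \eqref{domE}, \eqref{mass} and $\tau_{i+1}<0.4v$. Since $i\ll\log k$, we find that
\[
\frac{\tau_i\,\theta}{k^2L^2}\ll B^{2i+2}e^{4i}\,\frac k{\tau_{i+1}}\cdot\frac{2^kN}x\le\frac{k^{O(1)}}{\tau_i}\cdot\frac{2^kN}x .
\]
Thus \eqref{low} implies that
\begin{equation}\label{win}
N\ge x2^{-k}k^{-O(1)}\,\theta M_i^{-1/5}.
\end{equation}

If $i=m$, take $\theta=c_1/2$, for which \eqref{low} is trivial. Since $M_m\le k^{100}$, \eqref{win} gives \eqref{goal}.

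If $i<m$, apply Lemma \ref{submod} to $\widetilde F$, with $M=M_i/v$ and $b=M_i^{2/3}/v$. Put $c_2=c_1/(8C_1)$. If $\|H^\flat\|\le c_2$, then that lemma and \eqref{fibre} give \eqref{low} with $\theta=\frac12M_i^{1/3}$. Again \eqref{win} gives \eqref{goal}.

Finally suppose that $i<m$ and $\|H^\flat\|>c_2$. All but $o(1)$ of the mass of $H$ has $L/2-u\in[0.38v,0.61v]$. This range is covered by at most $50$ intervals $[v',1.01v']$ with $0.38v\le v'\le0.61v$, and one of them carries mass at least $c_2/100$ under $H^\flat$. Restrict $H^\flat$ to it and normalize, obtaining a probability density $F'$. Then $F'$ satisfies (a) with $v'\ge v/3$ in place of $v$, and
\[
F'\le\frac{100}{c_2}\cdot\frac{M_i^{2/3}}v\le\frac{M_{i+1}}{v'}.
\]
Moreover $F'\le(100/c_2)H$ and $0.6v'<0.4v$. So \eqref{domH} gives (c) with $i+1$ in place of $i$, provided that $B$ was chosen large enough. Hence stage $i+1$ is reached.
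\end{proof}

\section{Proof of Theorem \ref{thm2}}

\noindent Put
\[
\vartheta=\frac{2(\sqrt2-1)^2}{(\log2)^2}=0.71421\ldots<\frac57.
\]

\begin{prop}\label{upper}
Let $k\ge1$ and $x\ge4^k$, and put $y=x^{1/(2k)}$. There are completely multiplicative functions $f_1,\dots,f_k:\mathbb N\to\{-1,1\}$ for which only $O(x2^{-k}k^{\vartheta-1})$ integers $r\le x$ satisfy $f_1(r)=\dots=f_k(r)=1$ and have no repeated prime factor larger than $y$.
\end{prop}

Given these functions, quadratic reciprocity and Dirichlet's theorem supply infinitely many choices of distinct primes $q_1,\dots,q_k>x$ with $(\frac p{q_j})=f_j(p)$ for all $p\le x$. Theorem \ref{thm2} follows with $n=q_1\cdots q_k$.

In \cite{SV}, distinct primes are given distinct irreducible polynomials over $\mathbb F_2$. Here many primes will share a polynomial. The degrees are rounded down, so that an integer up to $x$ can be a solution only if its large prime factors pair off.

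\begin{proof}[Proof of Proposition \ref{upper}]
For $d\ge1$, let $\mathcal P_d$ be the set of primes in $(y^d,y^{d+1}]$. Let $\pi_d$ be the number of irreducible polynomials of degree $d$ in $\mathbb F_2[X]$ other than $X$, so that $\pi_d\ge1$ and $1/\pi_d=d2^{-d}(1+O(1/d))$. To each $p\in\mathcal P_d$ attach one such polynomial $P_p$, chosen uniformly and independently at random. Define
\[
f_j(p)=(-1)^{e_j(p)},\qquad e_j(p)=\sum_{P_p(z)=0}z^{2j-1}\in\mathbb F_2,
\]
where $z$ runs over the roots in $\overline{\mathbb F}_2$. For $p\le y$ put $f_j(p)=1$.

Let $r$ be as in the proposition. The polynomials $P_p$ with $p\mid r$ and $p>y$ have total degree at most $\log r/\log y\le2k$. Let $\mathcal Z$ be the set of roots of those polynomials that occur an odd number of times among them. Then $\mathcal Z$ consists of at most $2k$ distinct non-zero elements, and $\sum_{z\in\mathcal Z}z^h=0$ for all odd $h<2k$. By squaring, the same holds for all $1\le h\le2k$. The non-vanishing of the Vandermonde determinant now forces $\mathcal Z$ to be empty (this is the BCH bound; compare \cite[Lemma 2.2]{SV}). Hence
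\[
r=s\,p_1p_1'\cdots p_\ell p_\ell'
\]
for some $\ell\ge0$, where $s$ has no prime factor above $y$, the primes $p_i,p_i'>y$ are all distinct, and $P_{p_i}=P_{p_i'}$ for each $i$.

Let $\Psi(X,y)$ count the integers up to $X$ with no prime factor above $y$. By the above, the expected number of our integers $r$ is at most
\begin{equation}\label{expect}
\sum_{\ell\ge0}\frac1{2^\ell\ell!}\sum_{d_1,\dots,d_\ell\ge1}\frac1{\pi_{d_1}\cdots\pi_{d_\ell}}\sum_{\substack{p_i,p_i'\in\mathcal P_{d_i}\\ 1\le i\le\ell}}\Psi\Big(\frac x{p_1p_1'\cdots p_\ell p_\ell'},y\Big).
\end{equation}
For $y\ge2$ and $u\ge0$ we have $\Psi(y^u,y)\ll y^ue^{-u/2}$; this is \cite[Theorem III.5.1]{Ten} when $u\ge1$, and is trivial otherwise. Write $t_p=\log p/\log y$ and $a=\frac12(1-\log2)>0$. For $u=2k-\sum_i(t_{p_i}+t_{p_i'})$ we have
\[
e^{-u/2}=2^{-k}e^{-au}\prod_{i}2^{(t_{p_i}+t_{p_i'})/2}.
\]
Therefore \eqref{expect} is
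\begin{equation}\label{integral}
\ll\frac x{2^k}\int_{[0,2k]}e^{-a(2k-w)}\,\Omega(dw),
\end{equation}
where the measure $\Omega$ on $[0,\infty)$ is given by
\[
\Omega=\sum_{\ell\ge0}\frac{\omega^{*\ell}}{\ell!},\qquad
\omega=\sum_{d\ge1}\frac1{2\pi_d}\sum_{p,p'\in\mathcal P_d}\frac{2^{(t_p+t_{p'})/2}}{pp'}\,[t_p+t_{p'}].
\]

By the prime number theorem, uniformly for $y\ge2$,
\[
\sum_{p\in\mathcal P_d}\frac{2^{t_p/2}}p=\int_d^{d+1}2^{t/2}\frac{dt}t+O\Big(\frac{2^{d/2}}{d^2}\Big)=\frac{2^{d/2}}d\Big(\frac{2(\sqrt2-1)}{\log2}+O\Big(\frac1d\Big)\Big).
\]
So $\omega$ gives mass $\vartheta/d+O(1/d^2)$ to $(2d,2d+2]$ for each $d\ge1$, and no mass to $[0,2]$. In particular $\Omega([0,T])\le\exp(\omega([0,T]))\ll T^\vartheta$ for $T\ge1$. Now use the identity $w\,\Omega(dw)=(w\,\omega(dw))*\Omega$. The measure $w\,\omega(dw)$ has bounded mass on every unit interval, and hence
\[
T\,\Omega([T,T+1])\ll\Omega([0,T+1])\ll T^\vartheta\qquad(T\ge1).
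\]
Splitting the integral in \eqref{integral} into unit intervals, we see that it is $O(k^{\vartheta-1})$. Some choice of the polynomials does at least as well as the expectation, which proves the proposition.
\end{proof}

\section{Densities and binary quadratic forms: Proofs of Theorem \ref{thm3} and Corollary \ref{cor4}}

\noindent The lower bound in Theorem \ref{thm3} follows from Proposition \ref{lower} with $\mathcal S$ empty, after adding constant functions if $k<k_0$. For the upper bound, fix $k$ and use the functions of Proposition \ref{upper}. The integers up to $x$ with a repeated prime factor larger than $y$ number $O(x/y)$, which is $o(x)$ as $x\to\infty$. Thus $\delta_k\ll2^{-k}k^{\vartheta-1}$.

We turn to Corollary \ref{cor4}. An integer $D$ counted by $R(\Delta;4n)$ is square-free, exceeds $1$ and is $1\bmod4$, so it is a fundamental discriminant. We may write $D=b^2-4nh$ with integers $b$ and $h$. The form $nX^2+bXY+hY^2$ then has discriminant $D$ and represents $n$. So the first assertion follows from Theorem \ref{thm1}.

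For the second, take $n$ from Theorem \ref{thm2} with $x=\Delta$. Suppose that a form of fundamental discriminant $1<D\le\Delta$ represents $n$. Since $n$ is square-free the representation is proper, and so $D$ is a square $\bmod\ n$. Every prime factor of $n$ exceeds $\Delta$. Hence the square-free one of the numbers $D$ and $D/4$ is counted by $R(\Delta;n)$, and it determines $D$. There are therefore at most $R(\Delta;n)\ll\Delta2^{-k}k^{-2/7}$ such discriminants.

\section{Further questions}

\noindent We have not determined the correct power of $k$. Does $\log(2^k\delta_k)/\log k$ tend to a limit, and if so, what is it? The constant $A$ is effective, but we have made no attempt to keep it small. Our methods say nothing about the exact value of $\delta_2$.

The lower bound in Theorem \ref{thm3} has no direct analogue for cubes. To see this, we adapt the Poisson example behind the upper bound for logarithmic densities in \cite[Theorem 2]{GS}. Put $f_j(p)=1$ for $p\le\log x$. For larger $p$ put $f_j(p)=e^{2\pi i\xi_{j,p}/3}$, where the $\xi_{j,p}$ are independent Poisson variables of mean $\beta\log p/\log x$, and $\beta=4\pi/(3\sqrt3)$. For almost all $r\le x$, the prime factors above $\log x$ are distinct and have product $x^{1-o(1)}$. For such $r$, the probability that $f_1(r)=\dots=f_k(r)=1$ tends, as $x\to\infty$, to
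\[
\Big(\frac{1+2e^{-3\beta/2}\cos(\sqrt3\beta/2)}3\Big)^k=\Big(\frac{1-e^{-2\pi/\sqrt3}}3\Big)^k.
\]
So the least density is exponentially smaller than $3^{-k}$. It would be interesting to find its true exponential rate, for cubes and for higher powers.

\end{document}
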